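\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsthm,amssymb,amsmath,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\rank{\operatorname{rank}}
\newcommand\poly{\operatorname{poly}}
\newcommand\opt{\operatorname{opt}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cF{\mathcal{F}}
\newcommand\cL{\mathcal{L}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\CVD{\textsc{$\cC$-Vertex Deletion}}
\newcommand\CMSO{\textsf{CMSO}}

\title{A single-exponential FPT algorithm and a polynomial kernel for (Linear) Rankwidth-$w$ Vertex Deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

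\begin{abstract}
The \textsc{(Linear) Rankwidth-$w$ Vertex Deletion} problem asks whether an $n$-vertex graph can be turned into a graph of (linear) rankwidth at most $w$ by deleting at most $k$ vertices. Kant\'e, Kim, Kwon, and Paul [\emph{Algorithmica}, 79(1):66--95, 2017] gave a $2^{\cO(k)}\cdot n^4$-time algorithm and a polynomial kernel for linear rankwidth $1$, and raised the question of larger $w$.

We show that, for every fixed $w$, both problems can be solved in time $2^{\cO(k)}\cdot n^4$ and have polynomial kernels. We also give a deterministic constant-factor approximation algorithm for their weighted versions, which is new even for distance-hereditary graphs. All three results hold for deletion to any hereditary class of bounded rankwidth that is definable in counting monadic second order logic.
\end{abstract}

\section{Introduction}

A parameterized problem is \emph{fixed-parameter tractable} (FPT) if an instance of size $n$ with parameter $k$ can be solved in time $f(k)\cdot n^{\cO(1)}$. When this follows from a meta-theorem, the function $f$ is usually enormous, and two finer questions remain. Is there a \emph{single-exponential} algorithm, with $f(k)=2^{\cO(k)}$? Is there a \emph{polynomial kernel}, that is, a polynomial-time algorithm producing an equivalent instance of the same problem whose size and parameter are polynomial in $k$?

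For vertex deletion to graphs of treewidth at most $w$, both answers are positive. Fomin, Lokshtanov, Misra, and Saurabh~\cite{FLMS} and Kim et al.~\cite{KLP} gave single-exponential algorithms, and the first paper also contains a polynomial kernel and a constant-factor approximation. More recently, W{\l}odarczyk~\cite{Wlo} found a randomized constant-factor approximation for weighted graphs. These results rely on small vertex separators.

\subparagraph{Rankwidth.}
Rankwidth~\cite{OS} measures a cut by the rank of its adjacency matrix, so it can be small on dense graphs, which have no small separators. Linear rankwidth is its path-like variant. Kant\'e, Kim, Kwon, and Paul~\cite{KKKP} solved \textsc{Linear Rankwidth-$1$ Vertex Deletion} in time $8^k\cdot\cO(n^8)$ and in time $2^{\cO(k)}\cdot n^4$, and gave a kernel with $\cO(k^{33})$ vertices. They observed that \textsc{(Linear) Rankwidth-$w$ Vertex Deletion} is FPT for every $w$, and left single-exponential algorithms and polynomial kernels open.

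Later work dealt with rankwidth $1$, that is, with distance-hereditary graphs. Eiben, Ganian, and Kwon~\cite{EGK} gave a single-exponential algorithm, Kim and Kwon~\cite{KK} a polynomial kernel, and Agrawal et al.~\cite{ALMSZ} an $\cO(\log^3 n)$-approximation. Ahn, Kim, and Lee~\cite{AKL} obtained a constant factor for the subclass of ptolemaic graphs and left the distance-hereditary case open. These papers use explicit lists of forbidden induced subgraphs. To our knowledge, no single-exponential algorithm, polynomial kernel, or constant-factor approximation was known for any $w\ge 2$.

\subparagraph{Our contributions.}
We obtain all three for every $w$. A class of graphs is \emph{hereditary} if it is closed under deleting vertices. By \CMSO{} we mean monadic second order logic with quantification over vertices and vertex sets, and with modular counting. Throughout the paper,
\begin{center}
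\emph{$\cC$ is a fixed nonempty hereditary \CMSO-definable class of bounded rankwidth,}
\end{center}
and all hidden constants may depend on $\cC$.

\smallskip\noindent
\fbox{\parbox{0.97\textwidth}{
\CVD\\
\textbf{Input:} A graph $G$, a positive integer $k$\\
\textbf{Parameter:} $k$\\
\textbf{Question:} Is there $Y\subseteq V(G)$ with $\abs{Y}\le k$ and $G\setminus Y\in\cC$?}}

\begin{theorem}\label{thm:fpt}
\CVD{} can be solved in time $2^{\cO(k)}\cdot n^4$.
\end{theorem}

\begin{theorem}\label{thm:kernel}
\CVD{} has a polynomial kernel.
\end{theorem}

\begin{theorem}\label{thm:apx}
Given a graph $G$ with nonnegative rational vertex weights, one can find in deterministic polynomial time a set $Y$ with $G\setminus Y\in\cC$ whose weight is within a constant factor of the minimum.
\end{theorem}

The theorems apply to the graphs of rankwidth at most $w$ and to the graphs of linear rankwidth at most $w$. Indeed, a vertex-minor-closed class of bounded rankwidth has finitely many minimal excluded vertex-minors~\cite{OumWQO}, and hence is \CMSO-definable~\cite{CO}. By the grid theorem for vertex-minors~\cite{GKMW}, they apply to every vertex-minor-closed class that omits some circle graph. They also apply to every minor-closed class that omits some planar graph, and there Theorem~\ref{thm:apx} removes the randomness from the result of~\cite{Wlo}.

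Known lower bounds show that the form of the three statements is best possible. If $\cC$ is infinite, then there is no $2^{o(k)}\cdot n^{\cO(1)}$-time algorithm under the Exponential Time Hypothesis~\cite{Kom}, and there is no polynomial-time approximation scheme unless $\mathrm{P}=\mathrm{NP}$~\cite{LuY}. The degree of the kernel cannot be independent of $\cC$ unless $\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}$~\cite{GJLS}. Our constants are very large, and we do not improve the numbers $8$ and $33$ of~\cite{KKKP} for linear rankwidth $1$. Also, unlike the kernel of~\cite{KKKP}, ours may increase the parameter polynomially.

Section~\ref{sec:structure} contains two structural results. The first partitions a graph into simple parts and finds a probability distribution on them, such that every solution meets a random part with constant probability. This is a rankwidth counterpart of W{\l}odarczyk's modulator hitting families~\cite{Wlo}. In a sparse graph one finds the solution by following edges. We instead look at columns that distinguish rows of the adjacency matrix, and select a few of them using teaching sets from learning theory. The second result splits the complement of a known solution into \emph{petals}, which play the role of the near-protrusions of~\cite{FLMS}. We prove Theorem~\ref{thm:fpt} in Section~\ref{sec:fpt}, Theorem~\ref{thm:apx} in Section~\ref{sec:apx}, and Theorem~\ref{thm:kernel} in Section~\ref{sec:kernel}.

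\section{Preliminaries}

Graphs are finite and simple, and we allow the graph with no vertices. We write $M$ for the adjacency matrix of the graph $G$ under consideration, over the binary field, and $n=\abs{V(G)}$. The notation $\poly(\cdot)$ stands for a polynomial depending only on the fixed constants.

\subsection*{Rankwidth}

The \emph{cut-rank} of $A\subseteq V(G)$ is $\rho_G(A)=\rank M[A,V(G)\setminus A]$. This function is symmetric and submodular~\cite{OS}, so
\begin{equation}\label{eq:sub}
\rho(A\cap B)+\rho(A\cup B)\le\rho(A)+\rho(B),\qquad
\rho(A\setminus B)+\rho(B\setminus A)\le\rho(A)+\rho(B).
\end{equation}
A \emph{decomposition} of a partition $\cP$ of $V(G)$ is a rooted tree whose leaves are the parts of $\cP$ and whose internal nodes have two children. For a node $x$, let $V_x$ be the union of the parts in the subtree at $x$. The \emph{width} is $\max_x\rho_G(V_x)$. The \emph{rankwidth} of $G$ is the least width of a decomposition of the partition into singletons. The \emph{linear rankwidth} is the least $b$ such that, in some ordering of $V(G)$, all initial segments have cut-rank at most $b$. Adding a vertex increases rankwidth by at most $1$.

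Fix $w\ge1$ such that all graphs in $\cC$ have rankwidth at most $w$. A set $Y\subseteq V(G)$ is a \emph{deletion set} if $G\setminus Y\in\cC$, and a \emph{modulator} if $G\setminus Y$ has rankwidth at most $w$. Every deletion set is a modulator.

The next lemma is a form of the usual closure under least common ancestors (see~\cite{FLMS}).

\begin{lemma}\label{lem:cut}
Let $\cP$ have a decomposition of width at most $b$. Suppose that some nonempty unions of parts are declared \emph{heavy}, that every union of parts containing a heavy set is heavy, and that there are at most $\nu$ pairwise disjoint heavy sets. Then $V(G)$ can be partitioned into at most $4\nu+2$ unions of parts, called \emph{cells}, such that each cell has cut-rank at most $2b$ and is either a single part or not heavy. Finding the cells takes $\cO(\abs{\cP})$ tests of heaviness.
\end{lemma}
\begin{proof}
Visit the nodes in postorder, and mark $x$ if $V_x\setminus\bigcup_zV_z$ is heavy, where $z$ ranges over the nodes marked so far. These heavy sets are disjoint, so at most $\nu$ nodes are marked. Add the root and close under least common ancestors. This gives a set $K$ of at most $2\nu+1$ nodes.

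Every leaf in $K$ forms a cell. If $y\notin K$ is a child of a node in $K$, then there is at most one highest node $z\in K$ below $y$. We take $V_y\setminus V_z$ as a cell, or $V_y$ if there is no such $z$. This cell has cut-rank at most $2b$ by~\eqref{eq:sub}. It is not heavy, because it lies in the set tested at the unmarked node $y$. The cells partition $V(G)$, and there are at most $2\abs{K}$ of them.
\end{proof}

Put $\pi(j)=(4j+2)4^w$.

\begin{corollary}\label{cor:rows}
If $G$ has rankwidth at most $w$ and $Z\subseteq V(G)$, then $V(G)\setminus Z$ can be partitioned into at most $4\abs{Z}+2$ sets of cut-rank at most $2w$, and $M[V(G),Z]$ has at most $\pi(\abs{Z})$ distinct rows.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:cut} to the singletons, calling a set heavy if it meets $Z$. A cell meeting $Z$ is a single vertex, and any other cell has at most $2^{2w}$ distinct rows on $Z$.
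\end{proof}

\subsection*{Types}

Let $\Lambda$ be a finite set. A \emph{labelled graph} is a graph $H$ with a map $\lambda:V(H)\to\Lambda$, and a \emph{context} is a graph $K$ with a map $\kappa:V(K)\to2^\Lambda$. The graph $K\odot H$ is their disjoint union together with all edges $uv$ with $u\in V(H)$, $v\in V(K)$, and $\lambda(u)\in\kappa(v)$. We use two standard results. The first is the Feferman--Vaught theorem for \CMSO.

\begin{theorem}[see~\cite{CE}]\label{thm:types}
For fixed $\Lambda$, the labelled graphs can be divided into finitely many \CMSO-definable classes, called \emph{types}, so that whenever $H$ and $H'$ have the same type, $K\odot H\in\cC$ if and only if $K\odot H'\in\cC$, for every context $K$.
\end{theorem}

\begin{theorem}[\cite{HO,CMR}; see also~\cite{CE}]\label{thm:cmr}
Fix $b$, $\Lambda$, and a \CMSO{} formula $\varphi(X_1,\dots,X_j)$. In time $\cO(n^3)$ one can find a decomposition of width at most $b$ of a given graph, or report that its rankwidth exceeds $b$. For a weighted labelled graph of rankwidth at most $b$, one can find sets satisfying $\varphi$ with $X_1$ of minimum weight, or report that there are none, with $\cO(n^3)$ arithmetic operations.
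\end{theorem}

In particular, membership in $\cC$ can be tested in time $\cO(n^3)$.

\subsection*{Teaching sets}

A family $\cF\subseteq\{0,1\}^J$ \emph{shatters} $I\subseteq J$ if its restrictions to $I$ include all $2^{\abs{I}}$ vectors. The next theorem says that the recursive teaching dimension is bounded in terms of the VC-dimension.

\begin{theorem}[Chen, Cheng, and Tang~\cite{CCT}; see also~\cite{HWLW}]\label{thm:teach}
For every $d$ there is $D(d)$ with the following property. If $J$ is finite and $\cF\subseteq\{0,1\}^J$ shatters no set of size $d$, then $\cF$ has an ordering $f_1,\dots,f_m$ and sets $Z_1,\dots,Z_m\subseteq J$ of size at most $D(d)$ such that $f_i$ and $f_j$ differ on $Z_i$ whenever $i<j$.
\end{theorem}

We call $Z_i$ the \emph{teaching set} of $f_i$. Since the theorem applies to every subfamily, for fixed $d$ the ordering and the sets can be found greedily in polynomial time.

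Let $\Phi_d(f)$ be the binary vector with entries $\prod_{j\in I}f(j)$, for all $I\subseteq J$ with $0\le\abs{I}\le D(d)$. The following is a weak form of an observation of Frankl and Pach~\cite{FP}.

\begin{corollary}\label{cor:indep}
If $\cF$ shatters no set of size $d$, then the vectors $\Phi_d(f)$, $f\in\cF$, are linearly independent.
\end{corollary}
\begin{proof}
The indicator of agreeing with $f_i$ on $Z_i$ is a polynomial of degree at most $D(d)$, and so a linear function of $\Phi_d$. It is $1$ at $f_i$ and $0$ at every later $f_j$.
\end{proof}

\section{Partitions into sets of small cut-rank}\label{sec:structure}

\subsection{A distribution that hits every modulator}

An \emph{$r$-partition} of $G$ is a partition of $V(G)$ into nonempty sets $P$ such that $\rho_G(P)\le r$ and $G[P]$ has rankwidth at most $w$. The singletons form an $r$-partition for every $r\ge1$.

\begin{theorem}\label{thm:hit}
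For each fixed $r\ge16^w$ there is $\varepsilon>0$ with the following property. Given a graph $G$ and an $r$-partition with $N_0\ge1$ parts, one can compute in time $\poly(N_0)\cdot n^3$ an $r$-partition $\cP$ with $\cO(N_0)$ parts and a probability distribution $\mu$ on $\cP$ such that
\[\mu(\{P\in\cP:P\cap X\ne\emptyset\})\ge\varepsilon\qquad\text{for every nonempty modulator }X.\]
\end{theorem}

For $P\subseteq V(G)$, fix a set $C_P\subseteq V(G)\setminus P$ indexing a basis of the columns of $M[P,V(G)\setminus P]$. Then $\abs{C_P}=\rho_G(P)$, and
\begin{equation}\label{eq:basis}
\rho_G(Q)=\rank M[Q,(P\setminus Q)\cup C_P]\qquad\text{for all }Q\subseteq P.
\end{equation}

A nonempty set $P$ is \emph{titanic} if it is not the union of three subsets of cut-rank less than $\rho(P)$. If three such subsets exist, they can be made disjoint. Indeed, if $Q$ and $Q'$ intersect, then by~\eqref{eq:sub} we can replace $Q$ by $Q\setminus Q'$, or $Q'$ by $Q'\setminus Q$, without increasing its cut-rank. By induction, every set of cut-rank at most $r$ can be partitioned into at most $3^r$ titanic sets of cut-rank at most $r$. When $G[P]$ has rankwidth at most $w$, this takes time $\cO(n^3)$, since by~\eqref{eq:basis} each step is an application of Theorem~\ref{thm:cmr} to a graph of rankwidth at most $w+r$.

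Titanic partitions were used for rankwidth by Hlin\v{e}n\'y and Oum~\cite{HO}, following Robertson and Seymour. The next lemma is essentially theirs, and we include a proof.

\begin{lemma}\label{lem:titanic}
If $G$ has rankwidth at most $w$, then every partition $\cP$ of $V(G)$ into titanic sets has a decomposition of width at most $2w$.
\end{lemma}
\begin{proof}
Call a subset of $P\in\cP$ \emph{small} if it is empty or lies in a subset of $P$ of cut-rank less than $\rho(P)$. Otherwise call it \emph{large}. No three small sets cover $P$, and large sets have cut-rank at least $\rho(P)$.

Take a decomposition $T$ of the singletons of width at most $w$. Let $h(P)$ be a lowest node such that $P\cap V_{h(P)}$ is large. If $h(P)$ is in the subtree at $x$, then $P\cap V_x$ is large. If it is not, then $P\setminus V_x$ is large, since either it contains $P\cap V_{h(P)}$, or $x$ is strictly below $h(P)$ and $P\cap V_x$ is small. If $h(P)=x$ is internal, then $P\setminus V_x$ is large as well, since the two children of $x$ give small sets.

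Let $U$ be the union of all parts with $h(P)$ strictly below $x$ and of some parts with $h(P)=x$. We claim that $\rho(U)\le w$. We may assume $U\ne\emptyset$. A leaf equals $h(P)$ for at most one $P$. Hence in all cases $P\cap V_x$ is large for the parts in $U$, and $P\setminus V_x$ is large for the other parts. Starting from $W=V_x$, process the parts one at a time, adding to $W$ those in $U$ and removing the others. By~\eqref{eq:sub}, the two kinds of step satisfy, respectively,
\begin{align*}
\rho(W\cup P)&\le\rho(W)+\rho(P)-\rho(P\cap V_x)\le\rho(W),\\
\rho(W\setminus P)&\le\rho(W)+\rho(P)-\rho(P\setminus V_x)\le\rho(W).
\end{align*}
At the end $W=U$, which proves the claim.

Now insert a path immediately above each node $x$ of $T$, and attach the parts with $h(P)=x$ to it as new leaves, one per node. Remove the subtrees containing no new leaf, and suppress the nodes with one child. Every internal node has a set $U$ as in the claim, and every part is the difference of two such sets. So the width is at most $2w$.
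\end{proof}

Put $t=3^r+1$ and $s=16t$. An $r$-partition is \emph{reduced} if its parts are titanic and there is no union $S$ of at least $t$ and at most $s$ parts such that $\rho_G(S)\le r$ and $G[S]$ has rankwidth at most $w$. A part $P$ is \emph{touched} by $X$ if $X$ meets $P\cup C_P$.

\begin{lemma}\label{lem:pairs}
Let $\cP$ be a reduced $r$-partition with $N\ge s$ parts, and let $X$ be a modulator touching at most $N/(32t^2)$ parts. Then there are at least $N/(2s)$ disjoint sets $S$, each a union of at most $s$ untouched parts, with the following property: two rows of $M[S,V(G)\setminus S]$ are different, but differ only in columns belonging to $X$.
\end{lemma}
\begin{proof}
Let $b$ be the number of touched parts. By~\eqref{eq:basis}, the untouched parts remain titanic in $G\setminus X$. For each touched part $P$, split $P\setminus X$ into at most $3^r$ sets that are titanic in $G\setminus X$, and call them \emph{fragments}. By Lemma~\ref{lem:titanic}, the resulting partition of $G\setminus X$ has a decomposition of width at most $2w$. Apply Lemma~\ref{lem:cut}, calling a union heavy if it contains a fragment or more than $s$ parts. We have $\nu\le3^rb+N/s$.

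Call a cell \emph{good} if it is a union of at least $t$ and at most $s$ untouched parts. Every other cell contains fewer than $t$ untouched parts. So the number of parts in good cells is at least
\[N-b-t(4\nu+2)\ \ge\ N-4t^2b-\frac N4-2t\ \ge\ \frac N2,\]
and there are at least $N/(2s)$ good cells.

Let $S$ be a good cell. Since $S$ avoids $X$, the graph $G[S]$ has rankwidth at most $w$. As $\cP$ is reduced, $\rho_G(S)>r\ge16^w$, so $M[S,V(G)\setminus S]$ has more than $16^w$ distinct rows. But $\rho_{G\setminus X}(S)\le4w$, so at most $16^w$ distinct rows remain when the columns in $X$ are removed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hit}]
Split the given parts into titanic sets. While there is a union $S$ as in the definition of a reduced partition, replace its parts by a partition of $S$ into at most $3^r<t$ titanic sets of cut-rank at most $r$. Each replacement decreases the number of parts. By exhaustive search we thus obtain, in time $\poly(N_0)\cdot n^3$, a reduced $r$-partition $\cP$ with $N\le3^rN_0$ parts. If $N<s$, the uniform distribution works, so assume $N\ge s$.

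For each part $P$, let $R_P\subseteq P$ contain one \emph{representative} of each distinct row of $M[P,V(G)\setminus P]$. Then $\abs{R_P}\le2^r$. Let $R=\bigcup_PR_P$, and fix $d$ with $2^d>\pi(d)$. Suppose that the rows of $M[R,R]$ shatter a set of size $d$. By Corollary~\ref{cor:rows}, this set and $2^d$ suitable rows induce a graph of rankwidth more than $w$. Every modulator meets this graph, so we can take the uniform distribution on the at most $d+2^d$ parts that meet it. We may therefore assume that no set of size $d$ is shattered.

Select parts at random, pairwise independently, each with the same probability $p\in[\frac1{4s},\frac1{2s}]$. A sample space of size $\cO(N^2)$ suffices: take a prime $\ell\in[2N,4N]$ and uniform $\alpha,\beta\in\mathbb Z_\ell$, and select the $i$-th part if $(\alpha i+\beta)\bmod\ell<\lfloor\ell/(2s)\rfloor$. Let $\Omega$ be the set of representatives in the selected parts. Apply Theorem~\ref{thm:teach} to the distinct rows of $M[R,\Omega]$, and let $Z_\Omega(u)\subseteq\Omega$ be the teaching set of the row of $u\in R$. Let $L(P,\Omega)$ consist of $P$ and of all parts meeting
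\[C_P\cup\bigcup_{u\in R_P}Z_\Omega(u).\]
This list has at most $m=1+r+2^rD(d)$ members. To sample from $\mu$, choose $\Omega$ as above, choose $P\in\cP$ uniformly, and output a uniform member of $L(P,\Omega)$. We compute $\mu$ exactly by enumerating the choices.

Let $X$ be a modulator. If $P$ is touched, then $L(P,\Omega)$ contains a part meeting $X$. So if more than $N/(32t^2)$ parts are touched, the output meets $X$ with probability at least $1/(32t^2m)$.

Otherwise, consider a set $S$ from Lemma~\ref{lem:pairs}. Let $u,u'\in S$ give the two rows, and let $z\notin S$ be a column in which they differ. Replacing a vertex by its representative does not change its neighbors outside its part, so we may assume $u,u',z\in R$. With probability at least $p-sp^2\ge1/(8s)$, the part of $z$ is selected and no part in $S$ is selected. In this event the rows of $u$ and $u'$ differ on $\Omega$. Hence they differ in some column $y\in Z_\Omega(u)\cup Z_\Omega(u')$. As $y\in\Omega$, we have $y\notin S$, and therefore $y\in X$. So $L(P,\Omega)$ contains a part meeting $X$ for some part $P\subseteq S$.

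Summing over the disjoint sets $S$, the output meets $X$ with probability at least
\[\frac N{2s}\cdot\frac1{8s}\cdot\frac1N\cdot\frac1m=\frac1{16s^2m}.\qedhere\]
\end{proof}

The probabilities in this proof have a common denominator of size $\poly(N_0)$.

\subsection{Petals}

In this subsection we are given $(G,k)$ and a deletion set $X$ of size $\cO(k)$. Put $W=V(G)\setminus X$. A set $Z\subseteq X$ of size $2w+1$ is \emph{forbidden} if $G[W\cup Z]$ has no deletion set of size at most $k$ contained in $W$. A subset of $X$ is \emph{admissible} if it contains no forbidden set. Since $\cC$ is hereditary, $X\setminus Y$ is admissible for every deletion set $Y$ of $G$ with $\abs{Y}\le k$. Put $q=4^w2^{4^w}$.

\begin{proposition}\label{prop:petals}
In time $\poly(k)\cdot n^3$ one can compute the forbidden sets, a partition $\cA$ of $W$ into $\poly(k)$ cells, a partition of each cell into \emph{petals}, and a coloring $\gamma:W\to\{1,\dots,q\}$ such that:
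\begin{enumerate}[(P1)]
\item whether two vertices in distinct petals are adjacent depends only on their cells and their colors;
\item $\rank M[Q,X']\le2w$ for every petal $Q$ and every admissible set $X'$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $Z\subseteq X$ of size $2w+1$, the graph $G[W\cup Z]$ has rankwidth at most $3w+1$. By Theorem~\ref{thm:cmr}, we either find that $Z$ is forbidden or find a deletion set $Y_Z\subseteq W$ of this graph with $\abs{Y_Z}\le k$. In the latter case Corollary~\ref{cor:rows} gives a partition $\cB_Z$ of $W\setminus Y_Z$ into $\cO(w)$ sets of cut-rank at most $2w$ in $G[W\cup Z]\setminus Y_Z$. Let
\[\cB=\bigcup_Z\cB_Z,\qquad Y^*=\bigcup_ZY_Z,\qquad W_0=W\setminus Y^*,\]
where $Z$ ranges over the sets that are not forbidden. Both $\abs{\cB}$ and $\abs{Y^*}$ are $\poly(k)$.

\medskip\noindent\emph{The cells.}
For $B\in\cB$ with indicator vector $\chi_B$, define a matrix on $W_0\times W_0$ by
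\[\Delta_B[u,v]=M[u,v]\,(\chi_B(u)+\chi_B(v)).\]
It records the edges of $G[W_0]$ crossing $B$, so it has rank at most $4w$. For $A\subseteq W$, write $u\sim_Au'$ if $u,u'\in A$ have the same neighbors in $W\setminus A$. Let $e_u$ denote the unit vector of $u$. We say that $B$ \emph{twists} a set $A\subseteq W_0$ if
\begin{equation}\label{eq:twist}
(e_u+e_{u'})^{\mathsf T}\Delta_B\,(e_v+e_{v'})=1\qquad\text{for some }u\sim_Au'\text{ and }v\sim_Av'.
\end{equation}
In that case $B$ also twists every superset of $A$ in $W_0$.

If $u\sim_Au'$ and $v\sim_{A'}v'$ for disjoint sets $A,A'\subseteq W_0$, then the product in~\eqref{eq:twist} equals
\[\sum_{x\in\{u,u'\}}\chi_B(x)\bigl(M[x,v]+M[x,v']\bigr)+\sum_{y\in\{v,v'\}}\chi_B(y)\bigl(M[u,y]+M[u',y]\bigr)=0.\]
Thus $j$ disjoint sets twisted by $B$ yield vectors $a_1,\dots,a_j$ and $b_1,\dots,b_j$ such that $(a_i^{\mathsf T}\Delta_Bb_{i'})_{i,i'}$ is the identity matrix. This forces $j\le4w$.

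Call $A\subseteq W$ heavy if it meets $Y^*$ or is twisted by a member of $\cB$. There are at most $\abs{Y^*}+4w\abs{\cB}$ disjoint heavy sets. Lemma~\ref{lem:cut}, applied to the singletons of $G[W]$, gives a partition $\cA$ into $\poly(k)$ cells of cut-rank at most $2w$ in $G[W]$, each a singleton or not heavy. By bilinearity, it suffices to test~\eqref{eq:twist} with $u'$ and $v'$ taken from a fixed set of representatives of $\sim_A$. So each test of heaviness takes time $\poly(k)\cdot n^2$.

\medskip\noindent\emph{Petals and colors.}
A singleton cell is one petal, with any color. Let $A$ be any other cell, so that $A\subseteq W_0$. For $u\in A$ let $\phi(u)=(\chi_B(u))_{B\in\cB}$. The petals of $A$ are the sets of vertices with a common value of $\phi$. The relation $\sim_A$ has at most $4^w$ classes. Choose a representative of each, and write $u_0$ for the representative of $u$. The color of $u$ records its class and its adjacency to all the representatives. At most $q$ colors are needed.

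If $u$ and $v$ lie in different cells, then $M[u,v]=M[u_0,v_0]$, where a singleton represents itself. So (P1) holds for such pairs. Now let $u$ and $v$ range over two color classes of $A$, possibly equal. No member of $\cB$ twists $A$, so~\eqref{eq:twist} with $u'=u_0$ and $v'=v_0$ gives
\begin{equation}\label{eq:affine}
M[u,v]\,(\phi(u)+\phi(v))=a\,\phi(u)+b\,\phi(v)+c.
\end{equation}
Here $a=M[u,v_0]$, $b=M[u_0,v]$, and $c=a\phi(v_0)+b\phi(u_0)+M[u_0,v_0](\phi(u_0)+\phi(v_0))$ depend only on the two colors. We must show that $M[u,v]$ is constant on the pairs with $\phi(u)\ne\phi(v)$.

If $a=b$, then $(M[u,v]+a)(\phi(u)+\phi(v))=c$. So on these pairs, $M[u,v]=a$ if and only if $c=0$. If $a\ne b$, we may assume by symmetry that $a=1$ and $b=0$. Then~\eqref{eq:affine} says that $\phi(v)=c$ when $M[u,v]=1$, and that $\phi(u)=c$ when $M[u,v]=0$. An adjacent pair $(u,v)$ with $\phi(u)\ne\phi(v)$ therefore has $\phi(u)\ne c$. A nonadjacent pair $(u',v')$ with $\phi(u')\ne\phi(v')$ has $\phi(v')\ne c$. If both existed, the pair $(u,v')$ would violate~\eqref{eq:affine}. This proves (P1).

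For (P2), suppose that $\rank M[Q,X']>2w$, and let $Z\subseteq X'$ index $2w+1$ independent columns. Then $Z$ is not forbidden and $Q$ is not a singleton. So $Q\subseteq W_0$, and $Q$ lies in a single member $B$ of $\cB_Z$. But $\rank M[B,Z]\le2w$, a contradiction.
\end{proof}

\section{FPT algorithms for \CVD}\label{sec:fpt}

We first turn the distribution on parts into a distribution on vertices. Guessing the type of a solution inside a random part is an idea of W{\l}odarczyk~\cite{Wlo}.

\begin{lemma}\label{lem:vertex}
For each fixed $r\ge16^w$ there is $\eta\in(0,1]$ with the following property. Given a graph $G\notin\cC$ with nonnegative weights and an $r$-partition with $N_0$ parts, one can compute with $\poly(N_0)\cdot n^3$ arithmetic operations a probability distribution $g$ on $V(G)$ such that $g(Y)\ge\eta$ for some minimum-weight deletion set $Y$. The values of $g$ have a common denominator of size $\poly(N_0)$.
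\end{lemma}
\begin{proof}
Compute $\cP$ and $\mu$ by Theorem~\ref{thm:hit}. Label each vertex $u$ of a part $P$ by the row $M[u,C_P]$, padded to length $r$. The label determines the neighbors of $u$ outside $P$. For each type $\tau$, use Theorem~\ref{thm:cmr} to find a minimum-weight set $F_{P,\tau}\subseteq P$ such that $G[P\setminus F_{P,\tau}]$ has type $\tau$, if there is one. To sample from $g$, choose $P$ according to $\mu$ and choose $\tau$ uniformly. Output a fixed vertex of $F_{P,\tau}$ if this set exists and is nonempty, and a fixed vertex of $G$ otherwise.

Take a minimum-weight deletion set $Y$. For each part $P$ in turn, let $\tau_P$ be the type of $G[P\setminus Y]$, and replace $Y\cap P$ by $F_{P,\tau_P}$. By Theorem~\ref{thm:types}, the set $Y$ remains a minimum-weight deletion set. The final $Y$ is a modulator, and it is nonempty because $G\notin\cC$. With probability at least $\varepsilon$, the chosen part $P$ meets $Y$. If moreover $\tau=\tau_P$, then the output lies in $Y$. So we may take $\eta$ to be $\varepsilon$ divided by the number of types.
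\end{proof}

Next we branch on the vertices of highest probability, much as~\cite{FLMS} branches on vertices of high degree.

\begin{proposition}\label{prop:branch}
Fix $r\ge16^w$. Given $(G,k)$ and an $r$-partition with $N_0$ parts, one can find a deletion set of size at most $k$, or report that there is none, in time $2^{\cO(k)}\cdot\poly(N_0)\cdot n^3$.
\end{proposition}
\begin{proof}
Accept if $G\in\cC$. Otherwise reject if $k=0$. In the remaining case, let $g$ and $Y$ be as in Lemma~\ref{lem:vertex} with unit weights. Order the vertices so that $g(v_1)\ge\dots\ge g(v_n)$, and put $\delta_j=g(v_j)-g(v_{j+1})$, where $g(v_{n+1})=0$. Then
\[\sum_j\delta_j\,\abs{Y\cap\{v_1,\dots,v_j\}}=g(Y)\ge\eta=\eta\sum_j\delta_j\,j.\]
Hence for some $j\ge1$, the number $i=\abs{Y\cap\{v_1,\dots,v_j\}}$ is at least $\eta j$.

For each $i\in\{1,\dots,k\}$ and each set $F$ of $i$ vertices among the first $\min(n,\lfloor i/\eta\rfloor)$, recurse on $(G\setminus F,k-i)$. The given partition restricts to an $r$-partition of $G\setminus F$. If $\abs{Y}\le k$, then some $F$ is contained in $Y$, so the algorithm is correct.

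There are at most $(e/\eta)^i$ choices of $F$ for each $i$. The number of calls therefore satisfies $T(0)=1$ and $T(k)\le1+\sum_{i=1}^k(e/\eta)^iT(k-i)$. By induction, $T(k)\le(3e/\eta)^k$.
\end{proof}

With the partition into singletons, this is already a single-exponential algorithm. However, the degree of its polynomial factor depends on $w$.

\subsection{Improving the polynomial factor}

We use petals to obtain a partition with only $\poly(k)$ parts.

\begin{proof}[Proof of Theorem~\ref{thm:fpt}]
We use iterative compression~\cite{RSV}. Insert the vertices one at a time, maintaining a deletion set of size at most $k$ for the current graph. If there is none, we may reject, because $\cC$ is hereditary. It thus suffices to solve $(G,k)$ in time $2^{\cO(k)}\cdot n^3$ when a deletion set $X$ of size at most $k+1$ is given.

Apply Proposition~\ref{prop:petals}. For a solution $Y$, the set $X'=X\setminus Y$ is admissible and satisfies $\abs{X\setminus X'}\le k$. Moreover, $M[W,X']$ has at most $k+\pi(k+1)$ distinct rows, by Corollary~\ref{cor:rows} applied to $G\setminus Y$. We try all sets $X'\subseteq X$ with these three properties.

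Fix such an $X'$, and let $G'=G[W\cup X']$. Put two petals in the same \emph{group} if they lie in the same cell and have the same set of rows on $X'$. By (P2), this set has at most $4^w$ elements, so there are $\poly(k)$ groups. Let $U\subseteq W$ be the union of a group. By (P1), the neighbors in $V(G')\setminus U$ of a vertex of $U$ are determined by its color and its row on $X'$. Hence $\rho_{G'}(U)\le r:=q4^w$. Also, $G[U]$ has rankwidth at most $w$.

The sets $U$ and the singletons of $X'$ thus form an $r$-partition of $G'$ with $\poly(k)$ parts, and $r\ge16^w$. Apply Proposition~\ref{prop:branch} to $(G',k-\abs{X\setminus X'})$. Any deletion set found, together with $X\setminus X'$, solves $(G,k)$. Conversely, if a solution $Y$ exists, then the choice $X'=X\setminus Y$ succeeds.
\end{proof}

\section{A constant-factor approximation}\label{sec:apx}

We use weight subtraction in the manner of the local-ratio method~\cite{BE}. Lemma~\ref{lem:vertex} concerns only one optimal solution, but this is enough to make the optimum decrease.

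\begin{proof}[Proof of Theorem~\ref{thm:apx}]
Let $c$ be the weight function, and let $\opt(G,c)$ be the minimum weight of a deletion set. While $G\notin\cC$, do the following.
\begin{enumerate}[(1)]
\item Compute $g$ by Lemma~\ref{lem:vertex}, using $r=16^w$ and the partition into singletons.
\item Choose $v$ with $g(v)>0$ minimizing $\delta=c(v)/g(v)$.
\item Replace $c$ by $c'=c-\delta g$, which is nonnegative and vanishes at $v$. Delete $v$ and add it to the output.
\end{enumerate}
There are at most $n$ rounds, and the output is a deletion set. Each round multiplies the common denominator of the weights by an integer of size $\poly(n)$, so the running time is polynomial.

Let $Y$ be the set given by Lemma~\ref{lem:vertex} in some round. Since $\cC$ is hereditary,
\[\opt(G\setminus v,c')\le c'(Y)=c(Y)-\delta g(Y)\le\opt(G,c)-\eta\delta.\]
So the sum of $\delta$ over all rounds is at most $1/\eta$ times the original optimum. This sum is also the total weight subtracted from all vertices. Every output vertex has had all of its original weight subtracted. Hence the output has weight at most $1/\eta$ times the optimum.
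\end{proof}

\section{A polynomial kernel for \CVD}\label{sec:kernel}

Let $(G,k)$ be an instance. By Theorem~\ref{thm:apx}, we either reject it or find a deletion set $X$ of size $\cO(k)$. Apply Proposition~\ref{prop:petals}. We first discard all but $\poly(k)$ petals, and then replace each remaining petal by a short table.

We use the label set $\Lambda=\{1,\dots,q\}\times\{0,1\}^{2w}$. Let $Z\subseteq X$ have size at most $2w$. For $u\in W$, let $p_Z(u)$ be the row $M[u,Z]$ padded with zeros to length $2w$. For a petal $Q$, let $Q_Z$ be the graph $G[Q]$ with labels $(\gamma(u),p_Z(u))$. The \emph{signature} $\sigma_Z(Q)$ is the binary vector indexed by $X\times\{0,1\}^{2w}\times\{0,1\}$ whose entry at $(x,p,b)$ is $1$ exactly when some $u\in Q$ has $p_Z(u)=p$ and $M[u,x]=b$.

We say that $Z$ \emph{controls $Q$ over $X'$} if $Z\subseteq X'$ and there are no $x\in X'$ and $p$ for which the entries at $(x,p,0)$ and $(x,p,1)$ are both $1$. In that case, for $u\in Q$ and $x\in X'$,
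\begin{equation}\label{eq:control}
u\text{ is adjacent to }x\quad\Longleftrightarrow\quad\sigma_Z(Q)(x,p_Z(u),1)=1.
\end{equation}
If $X'$ is admissible, then by (P2) every petal $Q$ is controlled over $X'$ by some $Z$, namely by a column basis of $M[Q,X']$.

\subsection{Bound on the number of petals}

Fix $d$ with $2^d>\pi(d+2w)^{4^w}+1$, and let $\theta$ be one more than the number of types for $\Lambda$. We mark petals by choosing bases of polynomial evaluation vectors, a device used for sparsification by Jansen and Pieterse~\cite{JP}.

For every cell $A$, every $Z\subseteq X$ of size at most $2w$, and every type $\tau$, perform $k+\theta$ rounds. In each round, consider the petals $Q\subseteq A$ for which $Q_Z$ has type $\tau$ and which were not chosen in an earlier round for $(A,Z,\tau)$. Choose a subfamily whose vectors $\Phi_d(\sigma_Z(Q))$ form a basis for the span of the vectors of all these petals. Mark the chosen petals.

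The vectors have length $\poly(k)$, so only $\poly(k)$ petals are marked. Let $G^*$ be the subgraph induced by $X$ and the marked petals.

\begin{lemma}\label{lem:mark}
The graph $G$ has a deletion set of size at most $k$ if and only if $G^*$ has a deletion set $Y$ of size at most $k$ such that $X\setminus Y$ is admissible.
\end{lemma}
\begin{proof}
The forward direction follows by restriction. Conversely, let $Y$ be such a set and put $X'=X\setminus Y$. We add the unmarked petals to $G^*\setminus Y$ one at a time, and show that the graph stays in $\cC$. Let $H\in\cC$ be the current graph, and let $Q$ be the next unmarked petal. Let $A$ be its cell, let $Z$ control $Q$ over $X'$, and let $\tau$ be the type of $Q_Z$. Write $\sigma'(\cdot)$ for the restriction of $\sigma_Z(\cdot)$ to the coordinates $(x,p,b)$ with $x\in X'$.

\medskip\noindent\emph{Finding petals that imitate $Q$.}
In at least $\theta$ of the rounds for $(A,Z,\tau)$, no chosen petal meets $Y$. Let $\cL$ be the family chosen in such a round, and let $\cF=\{\sigma'(Q'):Q'\in\cL\}$. We claim that $\sigma'(Q)\in\cF$.

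Any $d$ coordinates of $\sigma'$ involve a set $X''\subseteq X'$ of at most $d$ vertices. For $Q'\in\cL$, the restriction of $\sigma'(Q')$ to these coordinates is determined by the set of rows of $M[Q',X''\cup Z]$. By (P2), this set has at most $4^w$ elements. By Corollary~\ref{cor:rows} applied to $G^*\setminus Y$, these elements come from a common pool of at most $\pi(d+2w)$ rows. By the choice of $d$, the family $\cF\cup\{\sigma'(Q)\}$ therefore shatters no set of size $d$.

As $Q$ was never chosen, $\Phi_d(\sigma_Z(Q))$ is spanned by the vectors of the petals in $\cL$. Keeping only the products of coordinates of $\sigma'$, we see that $\Phi_d(\sigma'(Q))$ is spanned by $\{\Phi_d(f):f\in\cF\}$. Corollary~\ref{cor:indep} now gives $\sigma'(Q)\in\cF$, as claimed.

We have thus found distinct marked petals $Q_1,\dots,Q_\theta\subseteq A$ that avoid $Y$, have type $\tau$, and satisfy $\sigma'(Q_i)=\sigma'(Q)$. In particular, $Z$ controls each of them over $X'$.

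\medskip\noindent\emph{Adding $Q$.}
By (P1) and~\eqref{eq:control}, a single rule determines, from its label, the neighbors that a vertex of $Q,Q_1,\dots,Q_\theta$ has in $X'$ and in other petals. Make $K=H\setminus(Q_1\cup\dots\cup Q_\theta)$ a context using this rule. Let $Q^{(j)}$ be the labelled graph consisting of $j$ copies of $Q_Z$, with edges between different copies as prescribed by (P1).

Replacing the $Q_i$ one at a time by copies of $Q_Z$, Theorem~\ref{thm:types} gives $K\odot Q^{(\theta)}\in\cC$. There are $1\le i<j\le\theta$ such that $Q^{(i)}$ and $Q^{(j)}$ have the same type. Replacing $i$ of the copies by $j$ copies gives $K\odot Q^{(\theta+j-i)}\in\cC$. As $\cC$ is hereditary, $K\odot Q^{(\theta+1)}\in\cC$. Finally, replace $\theta$ of the copies by $Q_1,\dots,Q_\theta$ again. The resulting graph is $G[V(H)\cup Q]$, and it belongs to $\cC$.
\end{proof}

\subsection{Kernel size}

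\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
If $\cC$ is finite, every \textsc{Yes}-instance has $k+\cO(1)$ vertices, and there is nothing to prove. Suppose that $\cC$ is infinite. We write down the following data:
\begin{itemize}
\item the integer $k$, the graph $G[X]$, and the forbidden sets;
\item the table of adjacencies between cells and colors given by (P1), and the cell of each marked petal;
\item for each marked petal $Q$ and each $Z\subseteq X$ with $\abs{Z}\le2w$, the signature $\sigma_Z(Q)$;
\item for each such $Q$ and $Z$ and each type $\tau$, the least number $c(Q,Z,\tau)$ of vertices whose deletion from $Q_Z$ leaves a graph of type $\tau$, recorded as $k+1$ if it is larger or undefined.
\end{itemize}
The data have size $\poly(k)$. They can be computed in polynomial time by Theorem~\ref{thm:cmr}, since petals induce graphs of rankwidth at most $w$.

Fix once and for all a labelled graph $H_\tau$ of each type $\tau$. A \emph{certificate} consists of an admissible set $X'\subseteq X$ and, for each marked petal $Q$, a set $Z_Q$ controlling $Q$ over $X'$ and a type $\tau_Q$, subject to two conditions. First,
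\[\abs{X\setminus X'}+\sum_Qc(Q,Z_Q,\tau_Q)\le k.\]
Second, the following graph must belong to $\cC$. Take $G[X']$ and one copy of $H_{\tau_Q}$ for each marked petal $Q$. Join different copies according to the table from (P1). Join a vertex with label $(\alpha,p)$ in the copy for $Q$ to $x\in X'$ exactly when $\sigma_{Z_Q}(Q)(x,p,1)=1$. A certificate can be checked from the data alone in polynomial time. So deciding from the data whether one exists is a problem in NP.

A certificate exists if and only if $(G,k)$ is a \textsc{Yes}-instance. Indeed, let $Y$ be as in Lemma~\ref{lem:mark}. Take $X'=X\setminus Y$, choose controlling sets $Z_Q$, and let $\tau_Q$ be the type of $Q_{Z_Q}\setminus Y$. The first condition is clear. The second follows from Theorem~\ref{thm:types} and~\eqref{eq:control}, by replacing the graphs $Q_{Z_Q}\setminus Y$ one at a time by $H_{\tau_Q}$. Conversely, given a certificate, delete $X\setminus X'$ and, from each marked petal $Q$, a set realizing $c(Q,Z_Q,\tau_Q)$. The same replacements in reverse show that these vertices form a deletion set of $G^*$ as in Lemma~\ref{lem:mark}.

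Lewis and Yannakakis~\cite{LY} proved that vertex deletion is NP-hard for every hereditary class that contains infinitely many graphs and omits infinitely many graphs. This applies to $\cC$. Hence there is a polynomial-time many-one reduction from the certificate problem to \CVD. Applied to our data, it returns an instance equivalent to $(G,k)$ with $\poly(k)$ vertices, and we may assume that its parameter is at most its number of vertices.
\end{proof}

\section{Concluding remarks}

The last step of our kernel is the standard passage from a polynomial compression to a kernel through NP-hardness. This is where the parameter may grow. We do not know whether \textsc{(Linear) Rankwidth-$w$ Vertex Deletion} has, for every $w$, a polynomial kernel that does not increase $k$. It would also be interesting to determine how the degree of the kernel must depend on $w$ for these two problems.

The constant $\varepsilon$ in Theorem~\ref{thm:hit} is explicit, but the number of types comes from a logical definition of $\cC$ and is very large. For treewidth at most $w$, the unweighted problem has an $\cO(\log w)$-approximation~\cite{GLLMW}. We leave open whether a ratio polynomial in $w$ can be achieved for rankwidth.

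\end{document}
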